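\documentclass[aps,prl,twocolumn,nofootinbib]{revtex4-1}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Reversing the sign of the charge ratio via jet selections on a third leading pion}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Hadronization is described by string or cluster models, and the charge correlation ratio $r_c$ of the two leading hadrons in a jet is used to tell them apart. In simulations, selections on the resolved SoftDrop splitting widen the gap between two generators. The ratio remains negative in both, however, and the gap is known only for the settings that were run. We show analytically that a selection on a third charged pion separates the models by the \emph{sign} of $r_c$. Cluster models with isotropic, nonet-symmetric two-body decays give $r_c\le0$ for any selection on the three momenta, any parton shower and any cluster spectrum, with non-strange resonance decays included. For pions produced directly from a straight Lund string, $r_c$ is positive when the third pion recoils against the leading pair and the three carry nearly all the momentum. At a benchmark point it tends to $+0.90$, it exceeds $+0.52$ when 2\% of the momentum is left over, and it approaches $+1$ at large recoil. Two pions cannot give this reversal. A four-pion version also covers an arbitrarily oriented decay of the leading cluster.
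\end{abstract}

\maketitle

\section{I - Introduction}

Jets connect the perturbative evolution of quarks and gluons to the hadrons seen in a detector. The last step of this evolution has to be modelled. The Lund string~\cite{Lund}, used in \textit{Pythia}~\cite{Pythia}, emits hadrons one after another from a colour flux tube. The cluster model~\cite{Webber}, used in \textit{Herwig}~\cite{Herwig}, forms colour singlets of limited mass and decays each into two hadrons. Both are tuned to data. A measurement that favours one generator may therefore reflect its tune rather than its mechanism.

Electric charge gives some access to the mechanism. That charged mesons alternate in sign along a fragmentation chain goes back to Field and Feynman~\cite{FF}. DELPHI used charge ordering and transverse momentum compensation to compare the two models~\cite{DELPHI}, and Wong worked out the correlations of adjacent and non-adjacent mesons~\cite{Wong}. Chien, Deshpande, Mondal and Sterman introduced the charge correlation ratio $r_c$ of leading hadrons and suggested multi-particle extensions~\cite{Chien}. It has since been studied by H1 and STAR~\cite{H1,STAR}, and ALICE has measured the related charged energy correlators~\cite{ALICE}. Triplets have been considered too. ATLAS studied $(+-+)$ chains in the helix string model~\cite{ATLAS}, and Ref.~\cite{RKE} examined the charge of the third particle in jets with a like-sign leading pair. In both cases the charges are used to define the triplet.

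The work closest to ours is that of Apolin\'ario, Madureira and Kunnawalkam Elayavalli~\cite{RSD}. They selected jets by the depth of the resolved SoftDrop splitting (RSD), where the two leading charged particles separate in the clustering tree. For late RSD they found that $r_c$ is flat in formation time in \textit{Pythia}, but rises towards zero at early times in \textit{Herwig}.

In this manuscript we replace this difference between two simulations by an inequality for a class of cluster models, and we find a selection in which the string violates it by the largest possible amount. To our knowledge, neither the inequality nor the sign reversal has been derived before. Section II defines the models and selections. Section III derives the cluster bounds and string predictions and compares them with the RSD selection. Conclusions are in section IV, and Appendix A controls the string result away from the kinematic endpoint. No simulation is used.

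\section{II - Flavour chains and jet selections}

Both models produce colour-singlet quark-antiquark systems, which we call \emph{links}. In a cluster model these are the clusters left after gluon splitting, colour reconnection and fission. In the string model they are the primary mesons. Each $q\bar q$ pair created in the event is a flavour line joining two links. A $u$ or $d$ line is called \emph{light} and carries the label $s=+1$ or $-1$. Light lines join the links into chains. A link with two light ends is \emph{charged} if its labels differ and \emph{neutral} otherwise.

Let $\Omega$ denote the momenta of the links and their connections, with the light labels erased. Its distribution is left arbitrary. This freedom covers the hard process, the shower, colour reconnection and the cluster mass spectrum. We use three properties.

\textbf{(A)} Given $\Omega$, the labels are independent and unbiased, except that the label of the struck quark may be biased. Links decay independently. Exchanging $u\leftrightarrow d$ in a link reverses the charges of its pions and preserves their momentum distribution.

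\textbf{(B)} The charged pions from a link are at most one \emph{carrier} and any number of \emph{mirror pairs}. A carrier has charge $s$ if the quark of the link has label $s$, and charge $-\bar s$ if the antiquark has label $\bar s$. Neutral links, and links with no light end, have no carrier. A mirror pair is a $\pi^+\pi^-$ pair whose two charge assignments are equally likely, given everything else.

\textbf{(C)} For a link with two light ends, let $n^{\pm}(p)$ and $n^0(p)$ be its spectra of charged pions when it is charged and neutral, respectively. Then $n^\pm(p)\le n^0(p)$.

Property (A) holds in a cluster model that treats $u$ and $d$ alike.

Property (B) holds for a single non-strange meson whose decays are generated step by step without interference, such as $\rho\to\pi\pi$, $\omega,\eta\to3\pi$ or $a_2\to\rho\pi$. A charged meson passes its charge to one daughter, and charge conjugation makes the remaining pairs symmetric. The property carries over to a cluster that decays isotropically into two mesons. If the cluster is charged, only one of the two light mesons is charged. If it is neutral and decays as $H^+H'^-$, isotropy and charge conjugation give $H^-H'^+$ the same probability at the same momenta, so the two carriers form a mirror pair. If it has one light end, the only meson with two light constituents contains that end.

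Property (C) holds with equality for two-body decays in the \emph{nonet limit}, where the $u,d$ content of a meson does not affect its production weight or kinematics. Each light meson then contains the unbiased line created in the decay. It is charged with probability $1/2$ whatever the labels of the cluster, so $n^\pm=n^0$. The subsequent meson decays need not be nonet symmetric. Departures from this limit are discussed below.

In the nonet limit the string also satisfies (A) and (B). It violates (C): a link that is itself a pion has $n^0=0$.

An \emph{$n$-pion selection} is a non-negative weight depending on $\Omega$ and on the momenta of $n$ charged pions, but not on their signs $Q_i=\pm1$. The charge ratio~\cite{Chien} of pions 1 and 2 is
\begin{equation}
r_c=\frac{N_{\rm like}-N_{\rm unlike}}{N_{\rm like}+N_{\rm unlike}}=\langle Q_1Q_2\rangle .
\end{equation}
When the kinematics of all primary hadrons is independent of the labels, their momenta can be added to $\Omega$. For jets whose two leading hadrons are charged pions, any cut on the RSD depth computed from primary hadrons is then a two-pion selection.

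We will mostly use the light-cone momentum fractions $x_1\ge\dots\ge x_n$ of the pions and the leftover fraction
\begin{equation}
\delta=1-\sum_{i=1}^n x_i .
\end{equation}
In deep inelastic scattering these follow from the tracks and the scattered lepton. Requiring $\delta<x_n$ makes the pions the leading hadrons without reference to any other particle.

Weak decays are not included. Pions from strange resonances and baryonic systems are not covered by (A)--(C), but a small $\delta$ removes them. A daughter of mass $m$ takes at least a fraction $m^2/M^2$ of the light-cone momentum of a parent of mass $M$. A parent that also emits an unselected kaon or nucleon can therefore contribute only if $M^2\ge m^2(1+x_n/\delta)$. For $\delta=0.02$ and $x_n=0.32$, this excludes strange resonances below 2.0~GeV and baryonic systems below 3.8~GeV.

\section{III - Charge correlation ratio for clusters and strings}

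Call a link \emph{active} if it produces a selected pion. For a three-pion selection, we define four disjoint fractions of the sample:
\begin{itemize}
\item $f_{\rm pair}$: pions 1 and 2 form a mirror pair.
\item $f_{\rm adj}$: they are carriers of links that share a light line.
\item $f_0$ and $f_\pm$: they are carriers of links that share no light line, but both are joined by light lines to the link of pion 3, which is neutral or charged, respectively.
\end{itemize}

\textbf{Result 1.} \emph{Under (A) and (B), every three-pion selection satisfies}
\begin{equation}\label{eq:id}
r_c=f_\pm-f_0-f_{\rm adj}-f_{\rm pair}.
\end{equation}
\emph{If (C) also holds, then}
\begin{equation}\label{eq:bound}
r_c\le0 .
\end{equation}

\textit{Proof.} Fix $\Omega$, the three momenta and the link from which each pion comes. By (A), the weight of a label configuration is its prior probability times one pion density for each active link. Inactive links are summed over and contribute a factor of one.

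If pion 1 or 2 belongs to a mirror pair that does not contain the other, $Q_1Q_2$ averages to zero. If they form a mirror pair, $Q_1Q_2=-1$. Otherwise both are carriers, from different links, and there are three cases.

(i) The links share a light line of label $s$. Its quark is in one link and its antiquark in the other, so $Q_1Q_2=-s^2=-1$.

(ii) They are joined only through the link of pion 3, whose labels are $s$ and $s'$. Then $Q_1Q_2=-ss'$. This is $-1$ if that link is neutral and $+1$ if it is charged.

(iii) They lie in different connected groups of active links. One of the two groups does not contain the biased line. Exchanging $u\leftrightarrow d$ throughout that group preserves the weight and reverses $Q_1Q_2$, so the average vanishes.

Adding the contributions gives Eq.~\eqref{eq:id}. In case (ii) the three links form an open path. Along an open path, the products of neighbouring labels are a priori independent and unbiased, even if one label is biased. The weight factorizes over links, and the middle link produces only pion 3. Its odds of being charged rather than neutral are therefore $n^\pm(p_3):n^0(p_3)$. By (C), $f_\pm\le f_0$, which gives Eq.~\eqref{eq:bound}. $\square$

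For the string we use the iterative Lund model~\cite{Lund,Pythia} on a long straight string. The initial quark has no transverse momentum relative to the string axis. Each break receives an independent transverse momentum $\mathbf q$, and a hadron carries the difference of its two breaks. A hadron of transverse mass $m_T$ takes a fraction $z$ of the remaining light-cone momentum. The two distributions are
\begin{align}
G(\mathbf q)&=\frac{e^{-\mathbf q^2/\sigma^2}}{\pi\sigma^2},\\
f(z|m_T)&=N(m_T)\,\frac{(1-z)^a}{z}\,e^{-bm_T^2/z},
\end{align}
with $a\ge0$. A $u$ or $d$ quark gives a charged pion with the same probability $\gamma$. The flavour rules are otherwise arbitrary, and the nonet limit is not assumed. Numerical values use the Monash parameters~\cite{Monash} $a=0.68$, $b=0.98~{\rm GeV}^{-2}$ and $\sigma=0.335$~GeV.

\textbf{Result 2.} \emph{Take $n$ directly produced charged pions with transverse momenta $\mathbf p_i$ and transverse masses $m_i$. As $\delta\to0$ they become the first $n$ hadrons on the string, and their charges alternate. The order $(i_1,\dots,i_n)$ has probability proportional to}
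\begin{equation}\label{eq:w}
w_{i_1\dots i_n}=\exp\Big[-\sum_{k=1}^n\Big(\frac{b\,m_{i_k}^2R_k}{x_{i_k}}+\frac{\mathbf S_k^2}{\sigma^2}\Big)\Big],
\end{equation}
\emph{where $R_k=1-\sum_{j<k}x_{i_j}$ and $\mathbf S_k=\sum_{j\le k}\mathbf p_{i_j}$.}

\textit{Proof.} Suppose the pions are the first $n$ hadrons. Step $k$ then has $z=x_{i_k}/R_k$ and $\mathbf q=\mathbf S_k$, and
\begin{equation}\label{eq:step}
f\,dz=N(m_{i_k})\Big(\frac{R_{k+1}}{R_k}\Big)^{a}e^{-bm_{i_k}^2R_k/x_{i_k}}\frac{dx_{i_k}}{x_{i_k}} .
\end{equation}
The powers telescope to $\delta^a$. The density of this history is $w_{i_1\dots i_n}$ times
\begin{equation}\label{eq:common}
\Big(\frac{\gamma}{\pi\sigma^2}\Big)^n\delta^a\prod_i\frac{N(m_i)}{x_i},
\end{equation}
which does not depend on the order. Consecutive charged pions share a line, so they have opposite charges. Appendix A shows that histories with another hadron before or between the pions have relative weight $O(e^{-c/\delta})$ for some $c>0$. $\square$

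\subsection{Two pions and the resolved SoftDrop depth}

With two selected pions, case (ii) cannot occur, and $r_c=-f_{\rm adj}-f_{\rm pair}\le0$. This uses only (A) and (B). In the nonet limit it holds for strings and clusters alike, so no two-pion selection can change the sign of $r_c$ in either model.

The magnitudes can still differ. For a pair of total energy $E$ and opening angle $\theta\le\pi/2$, the formation time used in Ref.~\cite{RSD} obeys
\begin{equation}
\tau_{\rm form}=\frac{E}{2E_1E_2(1-\cos\theta)}\ge\frac{E}{M_{12}^2}.
\end{equation}
Suppose that cluster masses are bounded by $M_{\max}$. For $\tau_{\rm form}<E/M_{\max}^2$ the pions come from different clusters, so $f_{\rm pair}=0$. Suppose also that these clusters have two light ends and do not form a closed loop. Each pion is a carrier only if its cluster is charged. By (C), these are independent events of probability at most $1/2$. Hence
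\begin{equation}\label{eq:window}
-\tfrac14\le r_c\le0\qquad\text{(clusters, early }\tau_{\rm form}).
\end{equation}
For the string, Result 2 gives $r_c\to-1$ as $\delta\to0$ at every formation time.

A jet made of two pions has the largest possible RSD depth, so this is an extreme late-RSD selection. The two limits show the pattern reported in Ref.~\cite{RSD}: a plateau for the string and a weak early-time correlation for clusters. They are not meant to reproduce the simulated curves.

\subsection{Jet selection based on a third pion}

A third pion does change the sign. On the string, the leading pair has like charges exactly when pion 3 lies between them. As $\delta\to0$,
\begin{equation}\label{eq:r3}
r_c\to\frac{w_{132}+w_{231}-w_{123}-w_{213}-w_{312}-w_{321}}{\sum w}.
\end{equation}

The transverse momenta indicate which pion is in the middle. Consider
\begin{equation}\label{eq:family}
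\begin{gathered}
x_1=x_2=x_3=x=(1-\delta)/3,\\
\mathbf p_{1,2}=(p,\pm k),\qquad \mathbf p_3=(-2p,0).
\end{gathered}
\end{equation}
For the order $(i,j,l)$ we have $\sum_k\mathbf S_k^2=\mathbf p_i^2+\mathbf p_l^2$. The first sum in Eq.~\eqref{eq:w} equals $b(\mathbf p_i^2-\mathbf p_l^2)$ plus a constant. Thus
\begin{equation}
w_{ijl}\propto\exp\big[\mathbf p_j^2/\sigma^2-b(\mathbf p_i^2-\mathbf p_l^2)\big],
\end{equation}
and the pion with the largest transverse momentum prefers the middle. With $D=3p^2-k^2$, Eq.~\eqref{eq:r3} becomes
\begin{equation}\label{eq:main}
r_c\to\frac{1-2e^{-D/\sigma^2}\cosh(bD)}{1+2e^{-D/\sigma^2}\cosh(bD)} .
\end{equation}

This is positive for $D>0.079~{\rm GeV}^2$. At $k=0$ that requires only $|\mathbf p_3|>0.33$~GeV, an ordinary hadronic transverse momentum. At the benchmark point $p=0.40$~GeV, $k=0.25$~GeV it gives $r_c=+0.90$.

The reversal survives at finite $\delta$. At the benchmark point, Appendix A proves
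\begin{equation}\label{eq:finite}
\begin{aligned}
r_c&\ge+0.52 &&(\delta\le0.02,\ \text{any flavour rules}),\\
r_c&\ge+0.68 &&(\delta\le0.02,\ \text{nonet limit}),\\
r_c&\ge+0.28 &&(\delta\le0.05,\ \text{nonet limit}).
\end{aligned}
\end{equation}
It also proves that $r_c\to+1$ as $p\to\infty$, at fixed $k$ and any fixed $\delta\le x/4$. The bounds are continuous in the momenta, so positivity extends to a finite bin with $x_1>x_2>x_3$. In the same bin, every cluster model obeying (A)--(C) has $r_c\le0$.

At the benchmark point pions 1 and 2 are the closest in angle. In a jet made of the three pions, they are resolved at the last SoftDrop step. These jets therefore belong to the late-RSD class of Ref.~\cite{RSD}, where they are averaged with jets of the opposite sign.

The bound cannot be improved for the class as a whole. The three ratios $r_{ij}=\langle Q_iQ_j\rangle$ determine the distribution of charge patterns up to an overall sign, and any three signs obey $r_{12}+r_{13}+r_{23}\ge-1$. Applying Result 1 to each pair confines cluster models to the tetrahedron
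\begin{equation}
r_{ij}\le0,\qquad r_{12}+r_{13}+r_{23}\ge-1 .
\end{equation}
Three unconnected clusters realize the vertex at the origin. A neutral cluster decaying into pions $i$ and $j$, with the third pion unconnected, realizes each other vertex. Since the distribution of $\Omega$ is free, mixtures fill the tetrahedron whenever the pair masses are allowed cluster masses. A positive ratio is then the only feature of this distribution that can exclude the entire class.

\subsection{Departures from the ideal cluster model}

Equation~\eqref{eq:id} does not use (C). Without it we still have $r_c\le f_\pm-f_0$. A positive value then requires the three pions to come from three different consecutive clusters, and cannot exceed the fraction of such jets.

For a directly produced third pion, the balance between $f_\pm$ and $f_0$ is easy to read off. Let $w_1$ and $w_0$ be the decay weights for recoil against an isovector meson and against its isoscalar partner. A $u\bar d$ cluster gives a charged pion with weight $w_1+w_0$, and a $u\bar u$ cluster with weight $2w_1$. For equal total weights, suppressing the isoscalar strengthens (C). The $\eta$--$\pi$ mass difference can nevertheless violate (C) point by point, as can the rare clusters that turn into a single pion. Both effects enter only through $f_\pm-f_0$.

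A second departure is more important for leading hadrons. \textit{Herwig} aligns the hadron containing a perturbative quark with that quark, up to a smearing~\cite{Herwig}. The cluster of the struck quark is then not isotropic, and Eq.~\eqref{eq:bound} need not hold. To cover this, we let one link $\mathcal E$, at the end of its chain, decay with an arbitrary angular distribution. If neutral, it can now give two oppositely charged carriers, one tied to each end. All other links obey (A)--(C), and we assume that the active links form no closed loop.

\textbf{Result 3.} \emph{For any four-pion selection, any prescribed charge pattern, taken up to an overall sign, has probability $P\le1/2$. If the active links other than $\mathcal E$ have two light ends, the early-time two-pion ratio obeys $|r_c|\le1/2$, and in the nonet limit every three-pion selection gives $r_c\le1/2$.}

\textit{Proof.} Condition as in Result 1, and take four pions first. If the active links are not all connected, exchanging $u\leftrightarrow d$ in an unbiased group changes the pattern and preserves the weight. If a selected pion belongs to a mirror pair, reversing that pair does the same. In either case $P\le1/2$.

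It remains to treat a connected path in which all four pions could be carriers. Such a path has at least three links. It therefore has an interior link $\mathcal C\ne\mathcal E$ that produces exactly one selected pion. Condition also on which other links are charged and on the roles of their pions. We may assume these pions are all carriers. The charges on either side of $\mathcal C$ are then fixed by the label of $\mathcal C$ on that side. So the pattern requires a definite state of $\mathcal C$. If it must be charged, (C) gives $P\le1/2$. If it must be neutral, its pion is in a mirror pair, and again $P\le1/2$.

For two pions from different links, one comes from a link other than $\mathcal E$. The average of $Q_1Q_2$ vanishes unless that pion is a carrier, which has probability at most $1/2$.

For three pions, the average is non-positive if both or neither of pions 1 and 2 come from $\mathcal E$. Otherwise, let pion 1 be the one that does. If the link of pion 2 produces no other selected pion, the two-pion argument gives the bound $1/2$. If it also produces pion 3, then $\mathcal E$ produces only pion 1. When pion 1 descends from the outer meson of $\mathcal E$, the inner meson is unobserved and, in the nonet limit, removes the correlation. When it descends from the inner meson, the average is non-positive as in Result 1. $\square$

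The benchmark string already exceeds the three-pion bound $1/2$. For four pions, take equal $x_i$ and transverse momenta $(1,-2,2,-1)\,p$ along one axis. Consider the pattern $Q_1=Q_3=-Q_2=-Q_4$. Up to a common factor, Eq.~\eqref{eq:w} gives each order a weight $e^{-\alpha p^2/\sigma^2-\beta bp^2}$. By reflection symmetry it suffices to list $(\alpha,\beta)$ for the orders that start with pion 1 or 3:
\begin{center}
\begin{tabular}{cc|cc|cc}
\multicolumn{2}{c|}{pattern}&\multicolumn{4}{c}{other patterns}\\ \hline
1234&(3,25)&1423&(5,19)&1324&(11,25)\\
1432&(5,19)&3241&(5,31)&1342&(14,22)\\
3214&(5,31)&1243&(6,22)&3124&(14,28)\\
3412&(9,25)&3421&(6,28)&3142&(17,25)
\end{tabular}
\end{center}
This gives $P=0.85$ at $p=0.40$~GeV. Since $3b\sigma^2<1$, the first order dominates at large $p$ and $P\to1$. Table~\ref{tab:sum} collects the results.

\begin{table}[!htb]
\caption{Cluster bounds, under the conditions stated in the text, and straight-string values for $\delta\to0$. The two-pion cluster bounds refer to early formation times. The three- and four-pion string values use $p=0.40$~GeV.}
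\label{tab:sum}
\begin{tabular}{lccc}
\hline
Selection&Isotropic&Oriented $\mathcal E$&String\\ \hline
two pions, $r_c$&$[-\frac14,0]$&$[-\frac12,\frac12]$&$-1$\\
three pions, $r_c$&$\le0$&$\le\frac12$&$+0.90$\\
four pions, $P$&$\le\frac12$&$\le\frac12$&$0.85$\\ \hline
\end{tabular}
\end{table}

\section{IV - Conclusions}

A string can place a single charged pion between two others and force them to have equal charges. An isotropic two-body cluster cannot do so on average. Selecting on a third leading pion exposes this difference. The charge ratio is at most zero for every cluster model obeying (A)--(C), while the Lund string reaches $+1$. The RSD selection of Ref.~\cite{RSD} separates two generators by the size of a negative ratio. The present selection separates the mechanisms by its sign, and no change of shower or cluster spectrum can close the gap. With four pions, the separation also survives an arbitrary orientation of the leading cluster.

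The string values assume directly produced pions, no perturbative gluons and a known string axis. We have not computed how radiation, primordial transverse momentum and resonance feed-down modify them. The selected jets are rare, with a string rate proportional to $\delta^{1+a}$ near the endpoint, and we make no claim about sensitivity per unit luminosity. These questions need a generator study.

The test is one-sided: a value above the bound excludes the cluster class, whereas a value below it does not exclude strings. The class does not contain models in which all clusters decay anisotropically. Nor does it include Bose--Einstein interference, which also favours like-sign pairs. A positive ratio in data should therefore be shown to persist as the relative momentum of the leading pair grows. At our benchmark point that momentum is 0.5~GeV.

\section{Appendix A: The string away from the endpoint}

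Fix the order of the $n$ selected pions. Gap $g=0,\dots,n-1$ consists of the unselected hadrons immediately before pion number $g+1$ in that order. Non-empty gaps divide the pions into blocks of consecutive hadrons. We bound each history in units of the factor \eqref{eq:common}.

\textit{Selected pions.} Earlier unselected hadrons lower $R_k$ by at most $\delta$. This decreases the factor $(1-x_{i_k}/R_k)^a$ in Eq.~\eqref{eq:step}, and increases the product of the exponentials by at most
\begin{equation}
B=\exp\Big(b\,\delta\sum_i m_i^2/x_i\Big).
\end{equation}
Each flavour factor is at most $\gamma$.

\textit{Unselected hadrons.} A hadron in gap $g$ has $z\le\delta/R_{g+1}$. For $m_T\ge m_{\pi^0}$, the ratio $f(z|m_T)/f(z|m_{\pi^0})$ increases with $z$. The probability of so small a $z$ is therefore largest for $m_T=m_{\pi^0}$. Call this largest value $\epsilon_g$ and set $\mu=bm_{\pi^0}^2$. It is $O(e^{-\mu R_{g+1}/\delta})$. For $a\le1$, using $1-z\le(1-z)^a\le1$ gives
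\begin{equation}
\epsilon_g\le\frac{E_1(\mu R_{g+1}/\delta)}{E_1(\mu)-E_2(\mu)},
\end{equation}
where $E_j$ are the exponential integrals. This bound is uniform in species and transverse momenta. Summing over species and over one or more hadrons, a non-empty gap contributes at most
\begin{equation}
K_g=\epsilon_g/(1-\epsilon_g).
\end{equation}

\textit{Transverse momenta.} Breaks that touch no selected pion integrate to one. Consider a block of $l$ pions with partial sums $\mathbf S_1,\dots,\mathbf S_l$. If it starts the string, it contributes
\begin{equation}
A=\exp\Big(-\sum_j\mathbf S_j^2/\sigma^2\Big).
\end{equation}
If it follows a gap, its first break is free, and the Gaussian integral gives
\begin{equation}
F=\frac{1}{l+1}\exp\Big[-\frac{1}{\sigma^2}\Big(\sum_j\mathbf S_j^2-\frac{(\sum_j\mathbf S_j)^2}{l+1}\Big)\Big].
\end{equation}
There are finitely many patterns of gaps, and each non-empty gap costs a factor $K_g=O(e^{-c/\delta})$. This completes the proof of Result 2.

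We now specialize to Eq.~\eqref{eq:family}, with $u=p^2/\sigma^2$, $v=k^2/\sigma^2$ and $\Delta=bD$. By the symmetry $1\leftrightarrow2$ we need only the orders 132, 123 and 312. Their longitudinal factors are in the ratio $1:e^{\Delta}:e^{-\Delta}$ for every $\delta$. Labelling blocks by their pions,
\begin{align*}
&A_1=e^{-u-v},\qquad A_3=e^{-4u},\\
&A_{13}=A_{132}=e^{-2u-2v},\\
&A_{12}=A_{31}=A_{123}=A_{312}=e^{-5u-v},\\
&F_1=F_2=\tfrac12e^{-(u+v)/2},\qquad F_3=\tfrac12e^{-2u},\\
&F_{ij}=\tfrac13e^{-2u-2v/3}\quad\text{for every pair},\\
&F_{123}=F_{312}=\tfrac14e^{-(11u+3v)/4}.
\end{align*}
The first block may or may not follow a gap, so it contributes at most $H=A+K_0F$.

Let $P_+$, $P_-$ and $P_0$ be the weights of the histories in which pions 1 and 2 are, respectively, separated by pion 3 alone, adjacent, or in different blocks. Listing the divisions of each order into blocks gives $P_+\ge A_{132}$ and
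\begin{align}
P_-\le B\big[&e^{\Delta}(H_{123}+K_2H_{12}F_3)\nonumber\\
&+e^{-\Delta}(H_{312}+K_1H_3F_{12})\big],\\
P_0\le B\big[&(1+e^{\Delta})K_1H_1(F_{23}+K_2F_2F_3)\nonumber\\
&+K_2H_{13}F_2\nonumber\\
&+e^{-\Delta}K_2F_2(H_{31}+K_1H_3F_1)\big].
\end{align}
The first class has $Q_1Q_2=+1$ and the second has $Q_1Q_2=-1$. The third averages to zero in the nonet limit, because the label after a gap is unbiased and independent of earlier ones. For arbitrary flavour rules its average is at least $-1$. Hence
\begin{equation}\label{eq:low}
r_c\ge\frac{P_+-P_--\kappa P_0}{P_++P_-+P_0},
\end{equation}
with $\kappa=0$ in the nonet limit and $\kappa=1$ in general. When positive, the right-hand side increases with $P_+$ and decreases with $P_-$ and $P_0$, so the bounds above can be substituted.

At the benchmark point, $u=1.4257$, $v=0.5569$, $\Delta=0.4092$ and $\mu=0.017854$, with $E_1(\mu)-E_2(\mu)=2.5457$. The resulting upper bounds are
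\begin{center}
\begin{tabular}{c|cccc|cc}
$\delta$&$K_0$&$K_1$&$K_2$&$B$&$P_-/P_+$&$P_0/P_+$\\ \hline
0.02&0.116&0.217&0.531&1.072&0.107&0.202\\
0.05&0.442&0.718&1.644&1.194&0.295&1.14
\end{tabular}
\end{center}
All of them increase with $\delta$. Inserting them in Eq.~\eqref{eq:low} gives Eq.~\eqref{eq:finite}.

Finally, let $p\to\infty$ at fixed $k$ and $\delta$. The $K_g$ are constant, and each term in the square brackets is $O(e^{\Delta-5u/2})$. Therefore $(P_-+P_0)/P_+=O(e^{-\lambda u})$ with
\begin{equation}
\lambda=\tfrac12-3b\sigma^2-6b\sigma^2\,\delta/x .
\end{equation}
With $b\sigma^2=0.110$, this is positive for $\delta\le x/4$, and $r_c\to+1$.

\end{document}
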